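\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm i}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability of\\ small bound states of nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maeda proved that small $l^2$ solutions of a nonlinear quantum walk, whose linear part has exactly two eigenvalues, split asymptotically into a nonlinear bound state and a free wave. We give a shorter proof, without symplectic modulation. The bound state is selected by the linear spectral projection, and its amplitude converges because the $l^2$ norm is conserved. The proof applies to a larger class of nonlinear coins. We also correct the bound on the free wave in the original statement.
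\end{abstract}

\section{Introduction}

A quantum walk (QW) is a unitary evolution, discrete in space and time, which alternates a shift with a local rotation called the coin. In optical realizations the coin can depend on the intensity of the wave, and the walk becomes nonlinear \cite{NPR}. Linear QWs on $\Z$ disperse \cite{MSSSS}, but a defect in the coin can trap part of the wave. The linear stability of trapped states under a nonlinear coin was examined in \cite{GTB,MKO}.

For nonlinear Schr\"odinger equations whose potential has one eigenvalue, small solutions resolve into a bound state and radiation. See \cite{SW,PW,We,GNT,Mi} for the continuous case and \cite{CT,KPS} for the lattice. Maeda \cite{M} obtained the corresponding theorem for QWs, and his is the only proof we know of. Its central step transfers the symplectic modulation theory of \cite{GNT} to discrete time, which requires a special form of the nonlinearity.

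This paper does two things.
\begin{itemize}
\item It proves Maeda's theorem without that step, using only a Lipschitz bound on the nonlinearity, gauge invariance and conservation of the norm (Theorem \ref{thm:main}).
\item It shows that one inequality in his statement is false as printed, and proves the correct two-sided version (Remark \ref{rem:correction}).
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item Constants in $\lesssim$ and $\sim$ depend only on the linear and nonlinear coins. Norms of vectors in $\C^2$ and of matrices are written $|\cdot|$.
\item We put $l^p=l^p(\Z,\C^2)$. The norm of $l^2$ is $\|\cdot\|$, and its inner product $(\cdot,\cdot)$ is linear in the first entry. The subspace of functions supported on even sites is $l^2_+$.
\item $X$ and $X^*$ are the Hilbert spaces with norms $\|e^{a|x|}u\|$ and $\|e^{-a|x|}u\|$, where $a\in(0,1]$ is fixed in Lemma \ref{lem:weight}. We put $X_+=X\cap l^2_+$.
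\item For functions of time, $l^p_TY=l^p(\{0,\dots,T\},Y)$. We drop the subscript when $T=\infty$.
\end{itemize}

\subsection{Set up and main results}

The linear walk is $U=SC$, where $(Cu)(x)=C(x)u(x)$,
\[
Su(x)=\begin{pmatrix}u_\uparrow(x-1)\\u_\downarrow(x+1)\end{pmatrix},\qquad
C(x)=e^{\im\theta(x)}\begin{pmatrix}\beta(x)&\overline{\alpha(x)}\\-\alpha(x)&\overline{\beta(x)}\end{pmatrix},
\]
with $|\alpha|^2+|\beta|^2=1$ and $|\theta|\le\pi/2$.

\begin{assumption}\label{ass:coin}
We have $|\alpha(x)|<1$ for all $x$, and $\sum_x(1+|x|)|C(x)-C_\infty|<\infty$ for a constant coin $C_\infty$ with parameters $\alpha_\infty,\beta_\infty$, $\theta_\infty=0$, where $0<|\alpha_\infty|<1$.
\end{assumption}

The condition $|\alpha(x)|<1$ is the standing hypothesis of \cite{MSSSS}. It is implicit in \cite{M}, which takes its notion of genericity and its linear estimates from there. Put $U_\infty=SC_\infty$. The essential spectrum of $U$ is the pair of arcs
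\[
\Sigma=\{\zeta\in\C : |\zeta|=1,\ |\Re\zeta|\le|\beta_\infty|\}.
\]

\begin{assumption}\label{ass:spec}
$U$ is generic, that is, $Uv=\zeta v$ has no bounded solution $v\ne0$ when $\zeta$ is an endpoint of $\Sigma$. The discrete spectrum of $U$ consists of exactly two points.
\end{assumption}

The nonlinear coin is a map $N:\C^2\to\C^2$, applied site by site. Put $n(w)=N(w)-w$.

\begin{assumption}\label{ass:N}
We have $|N(w)|=|w|$ and $N(e^{\im s}w)=e^{\im s}N(w)$ for $s\in\R$, and
\[
|n(w)-n(w')|\lesssim(|w|+|w'|)^6|w-w'|\qquad\text{for }|w|,|w'|\le1.
\]
\end{assumption}

\begin{remark}
Let $\gamma,\gamma'$ be self-adjoint matrices and let $g\in C^\infty(\R,\R)$ satisfy $g(0)=g'(0)=g''(0)=0$. Then $N(w)=e^{\im g((w,\gamma'w)_{\C^2})\gamma}w$ satisfies Assumption \ref{ass:N}, since $Dn(w)=O(|w|^6)$. The theorem of \cite{M} treats $\gamma'=\gamma$. The coins of \cite{GTB,MKO} have $\gamma'\ne\gamma$, a case left open in \cite{M}; for $g$ as above it is covered here.
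\end{remark}

The walk $u\mapsto UN(u)$ exchanges even and odd sites, and the two parities do not interact. Following \cite{M}, we therefore study
\begin{equation}\label{eq:walk}
u(t+1)=\cU(u(t)),\qquad \cU(u):=UN(UN(u)),\qquad u(0)=u_0\in l^2_+ .
\end{equation}
Note that $\|u(t)\|=\|u_0\|$.

Since $U$ anticommutes with $(-1)^x$, its two eigenvalues have the form $\pm e^{\im\lambda}$. They are simple by \cite[Proposition 1.5]{MSSSS}. Hence $\mu=e^{2\im\lambda}$ is an isolated simple eigenvalue of $V:=U^2|_{l^2_+}$. Let $\phi\in l^2_+$ be a unit eigenvector. The spectral projection of $U$ onto $\Sigma$ is
\[
P_c=1-(\cdot,\phi)\phi-(\cdot,U\phi)U\phi ,
\]
which equals $1-(\cdot,\phi)\phi$ on $l^2_+$.

\begin{proposition}[Nonlinear bound states]\label{prop:bs}
There is $\delta>0$ such that, for $z\in\C$ with $|z|<\delta$, there are $\Phi[z]=z\phi+h[z]\in X_+$ and $\omega[z]\in\C$ with $(h[z],\phi)=0$, $|\omega[z]|=1$ and
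\[
\cU(\Phi[z])=\omega[z]\Phi[z],\qquad \Phi[e^{\im s}z]=e^{\im s}\Phi[z]\quad(s\in\R).
\]
Moreover, $h[0]=0$ and
\begin{equation}\label{eq:hlip}
\|h[z]-h[z']\|_X\lesssim(|z|+|z'|)^6|z-z'|.
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:coin}--\ref{ass:N} there is $\epsilon_0>0$ with the following property. Let $u$ solve \eqref{eq:walk} with $\epsilon:=\|u_0\|<\epsilon_0$, and put
\[
z(t):=(u(t),\phi),\qquad d:=\|u_0-\Phi[z(0)]\|.
\]
Then there are $\eta_+\in l^2_+$ and $\rho\in[0,\epsilon]$ such that
\begin{gather}
\lim_{t\to\infty}\|u(t)-\Phi[z(t)]-U_\infty^{2t}\eta_+\|=0,\qquad \lim_{t\to\infty}|z(t)|=\rho,\label{eq:main1}\\
\|\eta_+\|=(1+O(\epsilon^6))\,d\lesssim\|P_cu_0\|+\epsilon^7.\label{eq:main2}
\end{gather}
\end{theorem}

\begin{corollary}[Orbital stability]\label{cor:orb}
If $|z_0|<\delta$ and $\|u_0\|<\epsilon_0$, then
\[
\sup_{t\ge0}\inf_{s\in\R}\|u(t)-e^{\im s}\Phi[z_0]\|\lesssim\|u_0-\Phi[z_0]\|.
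\]
\end{corollary}

\begin{remark}\label{rem:correction}
Theorem 1.13 of \cite{M} asserts \eqref{eq:main1}, $\rho\lesssim\|u_0\|$ and $\|\eta_+\|\lesssim\|P_cu_0\|$. (Its parameter for the bound states differs harmlessly from ours; see Remark \ref{rem:param}.) The last inequality cannot hold for all small data: we show in Appendix \ref{app:B} that $u_0=z\phi$ can radiate, although $P_cu_0=0$.

The argument in \cite{M} bounds $\|\eta_+\|$ by the norm of the initial remainder. It then identifies this norm with $\|P_cu_0\|$, which omits the contribution of $P_c\Phi[z(0)]$. By \eqref{eq:dist} below, $d$ is comparable to the distance from $u_0$ to the bound states. So \eqref{eq:main2} contains the bound which that argument yields, together with its converse. It gives the printed inequality whenever $\|P_cu_0\|\gtrsim\epsilon^7$.
\end{remark}

The proof of Theorem \ref{thm:main} has three steps.
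\begin{enumerate}
\item Write $u=\Phi[z]+\eta$ with $z=(u,\phi)$, so that $\eta$ lies in the fixed space $P_cl^2_+$.
\item Show that $\eta$ scatters, by Strichartz and local smoothing estimates.
\item Deduce from $\|u(t)\|=\|u_0\|$ that $|z(t)|$ converges.
\end{enumerate}

The decomposition in step 1 is that of Pillet and Wayne \cite{PW} and Weder \cite{We}, who treat localized data. Gustafson, Nakanishi and Tsai explain, in the remarks ending \cite[Section 1]{GNT}, why they abandon it for non-localized data. The equation for $z$ contains a term linear in $\eta$, which is only square integrable in time, so one cannot integrate it to find the limit of $|z|$. Symplectic orthogonality removes this term, and \cite{M} follows the same route.

Our point is that the term need not be removed. Square summability is enough for step 2. Once $\eta$ scatters, $\|\eta(t)\|$ converges and $\eta(t)$ becomes orthogonal to $\Phi[z(t)]$, so $\|\Phi[z(t)]\|$ converges too. Conservation of mass serves a similar purpose, within symplectic coordinates, in Cuccagna and Maeda \cite{CM}. We thus need no linearized operator, no moving subspace and no derivative of $N$ or $\Phi$. We do not obtain the $l^1$ bound on $z(t+1)-\omega[z(t)]z(t)$ that \cite{M} proves along the way, and the theorem does not need it.

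The norms in step 2 are, up to the choice of weight, those of \cite{M}, which follows \cite{CT}. The two appendices of \cite{M}, on the decay of eigenfunctions and on Kato smoothness, are replaced by a few lines each, using the conjugation of Combes and Thomas \cite{CoT} and a $TT^*$ identity. Apart from textbook facts, we quote only Proposition \ref{prop:quoted}, all of which is also used in \cite{M}. No result of \cite{M} enters the proof.

Section \ref{sec:bs} constructs the bound states, and Section \ref{sec:eq} derives the equation for $\eta$. Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:proof} proves the theorem and its corollary. Appendix \ref{app:A} gives a direct proof of a resolvent bound which \cite{M} derives from formulas in \cite{MSSSS}. Appendix \ref{app:B} contains the counterexample and is not needed for the theorem.

\section{Nonlinear bound states}\label{sec:bs}

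\begin{lemma}\label{lem:weight}
If $a>0$ is small, then $\phi\in X$ and $R:=(V-\mu)^{-1}P_c$ is bounded on $X_+$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that $\mu$ is the only point of the spectrum of $V$ in $|\zeta-\mu|\le r$. Since $V$ has range two, the operator $e^{a|x|}Ve^{-a|x|}-V$ has norm $O(a)$ on $l^2_+$. So for small $a$ a Neumann series shows that $(V-\zeta)^{-1}$ is bounded on $X_+$, uniformly on $|\zeta-\mu|=r$. Integrating over this circle, we see that
\[
(\cdot,\phi)\phi=-\frac1{2\pi\im}\oint(V-\zeta)^{-1}d\zeta,\qquad
R=\frac1{2\pi\im}\oint\frac{(V-\zeta)^{-1}}{\zeta-\mu}\,d\zeta
\]
are bounded on $X_+$. The first formula gives $\phi\in X$.
\end{proof}

We fix such an $a$. The nonlinear part of $\cU$ is
\begin{equation}\label{eq:K}
K(u):=\cU(u)-Vu=U^2n(u)+Un(UN(u)).
\end{equation}
Put $Mu(x)=\max_{|y-x|\le2}|u(y)|$. The map $M$ is bounded in the norms of $l^p$, $X$ and $X^*$. Since $|Uf(x)|\le|f(x-1)|+|f(x+1)|$, Assumption \ref{ass:N} gives the pointwise bound
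\begin{equation}\label{eq:Klip}
|K(u)-K(v)|\lesssim(Mu+Mv)^6\,M(u-v)\qquad\text{for }\|u\|,\|v\|\le1.
\end{equation}
This is the only nonlinear estimate we need.

\begin{proof}[Proof of Proposition \ref{prop:bs}]
Put $h[0]=0$ and $\omega[0]=\mu$. For $z\ne0$ we seek $h$ in the ball
\[
\mathcal B_z=\{h\in X_+ : (h,\phi)=0,\ \|h\|_X\le|z|\}.
\]
Write $k=K(z\phi+h)$. Projecting $\cU(z\phi+h)=\omega(z\phi+h)$ onto $\phi$ and onto its orthogonal complement, we obtain the equivalent system
\[
\omega=\mu+(k,\phi)/z,\qquad h=\Gamma_z(h):=R\big((k,\phi)h/z-k\big).
\]
Let $0<|z'|\le|z|<\delta$, $h\in\mathcal B_z$ and $h'\in\mathcal B_{z'}$. Put $k'=K(z'\phi+h')$ and $\Delta=|z-z'|+\|h-h'\|_X$. By \eqref{eq:Klip} we have $\|k\|_X\lesssim|z|^7$ and $\|k-k'\|_X\lesssim|z|^6\Delta$. Also $\|h'/z'\|_X\le1$ and $\|h/z-h'/z'\|_X\le\Delta/|z|$. Hence
\[
\|\Gamma_z(h)\|_X\lesssim|z|^7,\qquad \|\Gamma_z(h)-\Gamma_{z'}(h')\|_X\lesssim|z|^6\Delta .
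\]
For small $\delta$, the map $\Gamma_z$ is thus a contraction of $\mathcal B_z$, and its fixed point $h[z]$ satisfies \eqref{eq:hlip}. Uniqueness gives $h[e^{\im s}z]=e^{\im s}h[z]$, and conservation of the norm gives $|\omega[z]|=1$.
\end{proof}

We shrink $\delta$ so that $h$ is $\frac12$-Lipschitz into $X$, and record two consequences. First, $\|\Phi[z]\|^2=|z|^2+\|h[|z|]\|^2$, so
\[
\big|\|\Phi[z]\|^2-\|\Phi[z']\|^2\big|\ge\tfrac34\big||z|^2-|z'|^2\big| .
\]
Since $\|\Phi[z]\|\le\frac32|z|$, it follows that
\begin{equation}\label{eq:mono}
\big||z|-|z'|\big|\le2\,\big|\|\Phi[z]\|-\|\Phi[z']\|\big|.
\end{equation}
Second, $|(u_0,\phi)-z'|\le\|u_0-\Phi[z']\|$ and $\Phi$ is $2$-Lipschitz into $l^2$, so
\begin{equation}\label{eq:dist}
d\le3\|u_0-\Phi[z']\|\qquad\text{for all }|z'|<\delta .
\end{equation}

\section{The equation for the remainder}\label{sec:eq}

Let $u$ solve \eqref{eq:walk} with $\epsilon=\|u_0\|$ small, and put
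\[
z(t)=(u(t),\phi),\qquad \eta(t)=u(t)-\Phi[z(t)]=P_cu(t)-h[z(t)].
\]
Then $|z(t)|\le\epsilon$, $\|\eta(t)\|\le2\epsilon$ and $\eta(t)\in P_cl^2_+$.

\begin{lemma}\label{lem:eq}
We have $\eta(t+1)=V\eta(t)+P_c(F_1(t)+F_2(t))$, where $F_1(t),F_2(t)\in l^2_+$ and
\[
\|F_1(t)\|_X\lesssim\epsilon^6\|\eta(t)\|_{X^*},\qquad
\|F_2(t)\|\lesssim\|\eta(t)\|_{l^\infty}^6\|\eta(t)\|.
\]
\end{lemma}

\begin{proof}
Fix $t$ and write $q=\Phi[z(t)]$, $\eta=\eta(t)$, $\tilde z=\omega[z(t)]z(t)$ and $E=K(q+\eta)-K(q)$. Since $\cU(q)=\Phi[\tilde z]$, we have
\[
u(t+1)=\Phi[\tilde z]+V\eta+E.
\]
The two components of this identity are
\[
z(t+1)=\tilde z+(E,\phi),\qquad \eta(t+1)=V\eta+P_cE+h[\tilde z]-h[z(t+1)].
\]
By \eqref{eq:Klip}, $|E|\lesssim(Mq+M\eta)^6M\eta$. In particular $|E|\lesssim\epsilon^6M\eta$, whence
\[
\|h[\tilde z]-h[z(t+1)]\|_X\le|(E,\phi)|\lesssim\epsilon^6\|\eta\|_{X^*}.
\]
Split $E=E_1+E_2$, where $E_1$ is the restriction of $E$ to the set $\{M\eta\le Mq\}$. As $Mq\lesssim\epsilon e^{-a|x|}$, we have $|E_1|\lesssim\epsilon^6e^{-6a|x|}M\eta$ and $|E_2|\lesssim(M\eta)^7$. Take $F_1=E_1+h[\tilde z]-h[z(t+1)]$ and $F_2=E_2$.
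\end{proof}

\section{Linear estimates}\label{sec:lin}

We use the following published results.

\begin{proposition}\label{prop:quoted}
Under Assumptions \ref{ass:coin} and \ref{ass:spec}:
\begin{itemize}
\item[(i)] \cite[Proposition 1.5]{MSSSS} The eigenvalues of $U$ are simple and lie outside $\Sigma$, and $U$ has no singular continuous spectrum.
\item[(ii)] \cite[Theorem 1.9]{MSSSS} $\|U^tP_cf\|_{l^\infty}\lesssim(1+|t|)^{-1/3}\|f\|_{l^1}$ for $t\in\Z$.
\item[(iii)] \cite[Proposition 3.1]{Su} If $U_1,U_2$ are unitary and $U_1-U_2$ is of trace class, then $\lim_{t\to\infty}U_1^{-t}U_2^tf$ exists for every $f$ in the absolutely continuous subspace of $U_2$.
\end{itemize}
\end{proposition}

We also need the following bound, which is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:res}
$\|(U-\zeta)^{-1}P_cf\|_{X^*}\lesssim\|f\|_X$, uniformly for $1<|\zeta|<2$.
\end{lemma}

For $F$ with values in $l^2_+$, put
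\[
DF(t)=\sum_{\tau=0}^tV^{t-\tau}P_cF(\tau),\qquad
\|F\|_{\cS_T}=\max\big(\|F\|_{l^\infty_Tl^2},\|F\|_{l^6_Tl^\infty},\|F\|_{l^2_TX^*}\big).
\]

\begin{proposition}\label{prop:lin}
For $f\in l^2_+$ and $F$ with values in $l^2_+$, uniformly in $T$,
\begin{align}
\|V^tP_cf\|_{\cS_T}&\lesssim\|f\|,\label{eq:hom}\\
\Big\|\sum_{\tau=0}^TV^{-\tau}P_cF(\tau)\Big\|&\lesssim\|F\|_{l^2_TX},\label{eq:dual}\\
\|DF\|_{\cS_T}&\lesssim\min\big(\|F\|_{l^2_TX},\|F\|_{l^1_Tl^2}\big).\label{eq:inhom}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $T<\infty$ and that $F$ vanishes after time $T$. First,
\begin{equation}\label{eq:diag}
\|DF\|_{l^6l^\infty}\lesssim\|F\|_{l^{6/5}l^1},\qquad \|DF\|_{l^2X^*}\lesssim\|F\|_{l^2X}.
\end{equation}
The first bound follows from Proposition \ref{prop:quoted}(ii) and the discrete Hardy--Littlewood--Sobolev inequality. For the second, note that for $|\zeta|>1$
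\[
\sum_{t\ge0}\zeta^{-2t}DF(t)=\frac\zeta2\big((\zeta-U)^{-1}+(\zeta+U)^{-1}\big)P_c\sum_{t\ge0}\zeta^{-2t}F(t).
\]
Apply Lemma \ref{lem:res} and Parseval's identity on the circle $|\zeta|=r$, and let $r\downarrow1$.

Next, expanding the square gives
\[
\Big\|\sum_\tau V^{-\tau}P_cF(\tau)\Big\|^2=2\Re\sum_t(DF(t),F(t))-\sum_t\|P_cF(t)\|^2 .
\]
By \eqref{eq:diag}, the right side is $\lesssim\min(\|F\|_{l^{6/5}l^1},\|F\|_{l^2X})^2$. This proves \eqref{eq:dual} and, by duality, \eqref{eq:hom}.

The bound by $\|F\|_{l^1_Tl^2}$ in \eqref{eq:inhom} follows from \eqref{eq:hom} and the triangle inequality. In view of \eqref{eq:dual} and \eqref{eq:diag}, it remains to bound the best constant $c_T<\infty$ in $\|DF\|_{l^6_Tl^\infty}\le c_T\|F\|_{l^2_TX}$. We use the bisection of Christ and Kiselev \cite{CK}. Let $\|F\|_{l^2_TX}=1$, and choose $m$ so that $F_-=1_{t<m}F$ and $F_+=1_{t>m}F$ have norm at most $2^{-1/2}$. Then
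\[
DF=1_{t<m}DF_-+DF_++1_{t\ge m}V^t\sum_{\tau\le m}V^{-\tau}P_cF(\tau).
\]
The first two terms have disjoint supports in time, so their sum has $l^6_Tl^\infty$ norm at most $(2\cdot2^{-3})^{1/6}c_T$. The last term is $O(1)$ by \eqref{eq:hom} and \eqref{eq:dual}. Hence $c_T\le2^{-1/3}c_T+O(1)$, and $c_T\lesssim1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:eq},
\begin{gather}
\eta(t+1)=V^{t+1}\eta(0)+D(F_1+F_2)(t),\label{eq:duhamel}\\
\|F_1\|_{l^2_TX}+\|F_2\|_{l^1_Tl^2}\lesssim\epsilon^6\|\eta\|_{\cS_T}+\|\eta\|_{\cS_T}^7.\label{eq:F}
\end{gather}
So Proposition \ref{prop:lin} gives a constant $C_0\ge1$ such that
\[
\|\eta\|_{\cS_{T+1}}\le C_0\big(d+\epsilon^6\|\eta\|_{\cS_T}+\|\eta\|_{\cS_T}^7\big).
\]
Since $\|\eta\|_{\cS_0}=d\le2\epsilon$, induction on $T$ shows that, if $\epsilon_0$ is small,
\begin{equation}\label{eq:global}
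\|\eta\|_{\cS_\infty}\le2C_0d .
\end{equation}

The left side of \eqref{eq:F} is therefore $O(\epsilon^6d)$ for $T=\infty$. Apply \eqref{eq:dual} to the tails of $F_1$, and the triangle inequality to those of $F_2$. Then \eqref{eq:duhamel} shows that $V^{-t}\eta(t)$ converges to some $\eta_1\in P_cl^2_+$, with $\|\eta_1-\eta(0)\|\lesssim\epsilon^6d$. The operator $U-U_\infty=S(C-C_\infty)$ is of trace class. By Proposition \ref{prop:quoted}(i) and (iii), the limit
\[
\eta_+:=\lim_{t\to\infty}U_\infty^{-2t}V^t\eta_1\in l^2_+
\]
exists. Thus $\|\eta(t)-U_\infty^{2t}\eta_+\|\to0$ and $\|\eta_+\|=\|\eta_1\|=(1+O(\epsilon^6))d$. Moreover, $d=\|P_cu_0-h[z(0)]\|\lesssim\|P_cu_0\|+\epsilon^7$ by \eqref{eq:hlip}.

Finally, conservation of the norm gives
\[
\epsilon^2=\|\Phi[z(t)]\|^2+2\Re(\Phi[z(t)],\eta(t))+\|\eta(t)\|^2 .
\]
The last term tends to $\|\eta_+\|^2$. The middle term tends to $0$, because $\Phi[z(t)]$ is bounded in $X$ and $\eta\in l^2X^*$. Hence $\|\Phi[z(t)]\|$ converges. By \eqref{eq:mono}, $|z(t)|$ converges too, and its limit $\rho$ is at most $\epsilon$.
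\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orb}]
Put $d_0=\|u_0-\Phi[z_0]\|$. By \eqref{eq:dist} and \eqref{eq:global}, $\|\eta(t)\|\lesssim d_0$. By \eqref{eq:mono} and conservation of the norm, $\big||z(t)|-|z_0|\big|\le2(\|\eta(t)\|+d_0)\lesssim d_0$. Choose $s$ so that $e^{\im s}z_0$ has the phase of $z(t)$, and use that $\Phi$ is Lipschitz.
\end{proof}

\begin{remark}\label{rem:param}
Every $\Psi\in l^2_+$ with $\|\Psi\|<\epsilon_0$ and $\cU(\Psi)=\omega\Psi$, $|\omega|=1$, belongs to our family. Indeed, the solution $\omega^t\Psi$ has $\eta(t)=\omega^t\eta(0)$, and $\eta\in l^2X^*$ forces $\eta(0)=0$. In particular, the bound states of \cite{M} are $\Phi_+[w]=\Phi[\chi(w)]$ with $\chi(w)=(\Phi_+[w],\phi)$. The map $\chi$ is a local diffeomorphism at $0$ which commutes with rotations. So Theorem \ref{thm:main} holds in the parameter of \cite{M}, with $w(t)=\chi^{-1}(z(t))$ and $\lim|w(t)|\lesssim\epsilon$.
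\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:res}}\label{app:A}

We use transfer matrices and Jost solutions, as in \cite{MSSSS}, but need only crude bounds on them. Away from $\Sigma$, the operator $(U-\zeta)^{-1}P_c$ is bounded on $l^2$ by the spectral theorem. Also, $P_c$ maps $X$ boundedly into $l^1$. So it suffices to prove
\begin{equation}\label{eq:goal}
|v(x)|\lesssim e^{a|x|/2}\|f\|_{l^1}\qquad\text{for }v=(U-\zeta)^{-1}f,
\end{equation}
when $|\zeta|>1$ and $\zeta$ is close to $\Sigma$. Constants below are uniform for $1\le|\zeta|\le2$.

\medskip\noindent\emph{Transfer matrices.}
Choose unimodular numbers $p(x)$ with $p(x+1)=p(x)\overline{\beta(x)}/|\beta(x)|$, and put $\psi(x)=p(x)(v_\downarrow(x-1),v_\uparrow(x))^{\top}$. Take the upper component of $(U-\zeta)v=f$ at $x+1$ and the lower one at $x-1$, and solve for $v_\downarrow(x)$ and $v_\uparrow(x+1)$. This gives
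\begin{equation}\label{eq:transfer}
\psi(x+1)=A(x)\psi(x)+r(x),\qquad
A(x)=\frac1{|\beta(x)|}\begin{pmatrix}\zeta e^{-\im\theta(x)}&\alpha(x)\\ \overline{\alpha(x)}&\zeta^{-1}e^{\im\theta(x)}\end{pmatrix},
\end{equation}
with $\|r\|_{l^1}\lesssim\|f\|_{l^1}$. The equation $Uv=\zeta v$ is equivalent to \eqref{eq:transfer} with $r=0$.

We have $\det A(x)=1$ and $A(x)=A_\infty+B(x)$, where $\sum_x(1+|x|)\sup_\zeta|B(x)|<\infty$. Let $\kappa^{\pm1}$, with $|\kappa|\le1$, be the eigenvalues of $A_\infty$, and let $e_\pm$ be corresponding unit eigenvectors. The tuples $(\zeta,\kappa,e_+,e_-)$ form a compact set $\mathcal P$. Since $\kappa+\kappa^{-1}=(\zeta+\zeta^{-1})/|\beta_\infty|$, we have $|\kappa|=1$ on $\Sigma$, with $\kappa=\pm1$ only at the endpoints. The matrices $\kappa A_\infty^{\pm1}$ are bounded and have eigenvalues $1$ and $\kappa^2$. Putting them in triangular form, we get
\begin{equation}\label{eq:powers}
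|(\kappa A_\infty^{\pm1})^j|\lesssim1+j\qquad(j\ge0).
\end{equation}

\medskip\noindent\emph{Jost solutions.}
By \eqref{eq:powers}, the equation
\[
m(x)=e_+-\sum_{y\ge x}(\kappa A_\infty^{-1})^{y-x}A_\infty^{-1}B(y)m(y)
\]
is solved by contraction in $l^\infty(\{x\ge x_0\})$, for a large $x_0$ independent of the point of $\mathcal P$. By dominated convergence, $m$ depends continuously on that point, and $m(x)\to e_+$ as $x\to\infty$. The function $\psi_+(x)=\kappa^xm(x)$ solves \eqref{eq:transfer} with $r=0$, and we extend it to $\Z$ by this recursion. In the same way we find a solution with $\psi_-(x)=\kappa^{-x}(e_-+o(1))$ as $x\to-\infty$. We have $|\psi_\pm(x)|\lesssim1$ for $\pm x\ge0$, and $W=\det(\psi_+(0),\psi_-(0))$ is continuous on $\mathcal P$.

We claim that $W\ne0$ when $\zeta\in\Sigma$. Otherwise $\psi_+$ is a nonzero multiple of $\psi_-$, and is bounded on $\Z$. At an endpoint of $\Sigma$ this contradicts genericity. At an interior point, $A(x)$ and $A_\infty$ preserve the Hermitian form $J(w,w')=w_1\overline{w_1'}-w_2\overline{w_2'}$. Hence $J(\psi_\pm,\psi_\pm)=J(e_\pm,e_\pm)$. Also $J(e_+,e_-)=\kappa^2J(e_+,e_-)$, so $J(e_+,e_-)=0$. As $e_+,e_-$ is a basis and $J$ has signature $(1,1)$, the numbers $J(e_\pm,e_\pm)$ have opposite signs. So $\psi_+$ and $\psi_-$ cannot be proportional, and the claim follows.

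By compactness, $|W|\gtrsim1$ and $|\kappa|\ge e^{-a/4}$ whenever $\zeta$ is close enough to $\Sigma$.

\medskip\noindent\emph{Proof of \eqref{eq:goal}.}
Let $\psi\in l^2$ correspond to $v$. The quantity $\det(\psi_\pm(x),\psi(x))$ tends to $0$ as $x\to\pm\infty$, and its increments are $\det(\psi_\pm(x+1),r(x))$. Thus $|\det(\psi_\pm(0),\psi(0))|\lesssim\|f\|_{l^1}$. Since $|W|\gtrsim1$, we get $|\psi(0)|\lesssim\|f\|_{l^1}$.

By \eqref{eq:powers}, $|A_\infty^j|\lesssim e^{a|j|/2}$ for $j\in\Z$. Variation of constants in \eqref{eq:transfer} then gives, for $x\ge0$,
\[
e^{-ax/2}|\psi(x)|\lesssim\|f\|_{l^1}+\sum_{0\le y<x}|B(y)|\,e^{-ay/2}|\psi(y)|.
\]
Gronwall's inequality yields $|\psi(x)|\lesssim e^{ax/2}\|f\|_{l^1}$. For $x<0$ we argue in the same way with the inverse recursion. This proves \eqref{eq:goal}.\qed

\section{Failure of the bound $\|\eta_+\|\lesssim\|P_cu_0\|$}\label{app:B}

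\begin{proposition}
Let $U$ satisfy Assumptions \ref{ass:coin} and \ref{ass:spec}, and let $N(w)=e^{\im|w|^6}w$. For every small $z\ne0$, the solution with $u_0=z\phi$ has $\eta_+\ne0$, although $P_cu_0=0$. No other choice of $z(t)$ gives \eqref{eq:main1} with $\eta_+=0$.
\end{proposition}

\begin{proof}
Here $d=\|h[z]\|$. Suppose that $h[z]=0$, so that $K(z\phi)=(\omega[z]-\mu)z\phi$. By \eqref{eq:K},
\[
(K(z\phi),\phi)=\im\mu z|z|^6\big(\|\phi\|_{l^8}^8+\|U\phi\|_{l^8}^8\big)+O(|z|^{13}),
\]
so $\omega[z]\ne\mu$. Then \eqref{eq:Klip} gives $|\phi|\le c(M\phi)^7$ for some $c=c(z)$. The numbers $b_j=\sup_{|x|\ge2j}|\phi(x)|$ tend to $0$ and satisfy $b_{j+1}\le cb_j^7$. So $\phi$ decays faster than any exponential, and so does the eigenfunction $\phi+e^{-\im\lambda}U\phi$ of $U$. This is impossible by \eqref{eq:transfer}, because $A(x)^{-1}$ is bounded.

Hence $d>0$, and $\eta_+\ne0$ by \eqref{eq:main2}. Now $\eta(t)$ tends weakly to $0$ while $\|\eta(t)\|\to\|\eta_+\|>0$, so the orbit of $u$ is not precompact in $l^2$. It would be precompact if \eqref{eq:main1} held with $\eta_+=0$.
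\end{proof}

\begin{remark}
Such walks $U$ exist. Take a phase defect as in \cite{Wo}: $\alpha\equiv\beta\equiv2^{-1/2}$, $\theta(0)=\pi/4$, and $\theta(x)=0$ for $x\ne0$. The closure of the gap containing $1$ consists of the points $\zeta=e^{\im\nu}$ with $\nu=\arcsin(2^{-1/2}\sin\sigma)$ and $|\sigma|\le\pi/2$. For such $\zeta$, a solution of \eqref{eq:transfer} with $r=0$ is bounded exactly when $\psi(0)$ is a multiple of $(1,e^{-\im\sigma})^\top$ and $\psi(1)$ is a multiple of $(1,-e^{\im\sigma})^\top$. A nonzero one exists exactly when $\cos(\nu+\sigma-\pi/4)=-2^{-1/2}$. As $\nu+\sigma$ increases from $-3\pi/4$ to $3\pi/4$, this happens once, at an interior point. The other gap is the same by the symmetry $\zeta\mapsto-\zeta$. So $U$ is generic and has exactly two eigenvalues.
\end{remark}

\end{document}
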